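\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf ZEROS OF ABELIAN INTEGRALS AND BIRTH OF CANARDS\\ AT A DEGENERATE TURNING POINT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Consider the slow--fast Li\'enard system
\begin{equation}\label{sys}
\dot x=y-x^{2n}-\sum_{j=0}^m a_jx^{2n+2j+1},\qquad \dot y=-\eps\,x^{2n-1},
\end{equation}
where $\eps>0$ is small. The origin is a turning point. It is generic (a slow--fast Hopf point) when $n=1$ and degenerate when $n\ge2$. The question is how many limit cycles can be born there.

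After the scaling $x\to\eps^{1/2n}x$, $y\to\eps y$, the system becomes a small perturbation of
\[
\dot x=y-x^{2n},\qquad \dot y=-x^{2n-1}.
\]
This inner system has the first integral $H=e^{-2ny}(1+2ny-2nx^{2n})$. Its closed orbits are the ovals $\gamma_h=\{H=h\}$, $0<h<1$, which shrink to the origin as $h\to1$. The cycles that survive the perturbation are given by the zeros of linear combinations of the first of the integrals
\[
I_j(h)=\oint_{\gamma_h}e^{-2ny}x^{2n+2j+1}\,dy,\qquad
\bar I_j(h)=\oint_{\gamma_h}x^{2j+1}\,dy .
\]
The second is a constant multiple of $I_j'$. A breaking parameter in the equation for $y$ contributes one more integral, with index $j=-n$.

For $n=1$, Dumortier and Roussarie \cite{DR} conjectured that $\bar I_{-1},\bar I_0,\dots,\bar I_m$ form a Chebyshev system for every $m$. The first cases were checked with a computer in \cite{FTV}, and the property was proved near $h=0$ in \cite{MV}. Li and Liu \cite{LL} proved the whole conjecture. It follows that a slow--fast Hopf point of codimension $m+1$ gives birth to at most $m+1$ limit cycles (see also \cite{DHJR}).

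Huzak and Rojas \cite{HR} introduced the integrals for $n\ge2$ and began the study of their Chebyshev property. As far as we know, it has not been decided for any $n\geq2$ whether the theorem of Li and Liu remains true.

\bigskip
We show that it is false for every $n\ge2$, and we find the exact level at which it breaks down. This level is
\[
h_*=\exp\left(-\frac{2\pi}{\bigl(2\cos\frac{\pi}{2n}\bigr)^n}\right),
\]
so $h_*=e^{-\pi}$ for $n=2$. Take either the span of $\bar I_0,\dots,\bar I_m$ or the span of $I_0,\dots,I_m$, with $m$ large.
\begin{itemize}
\item If $h_1>h_*$, every nonzero element has at most $m$ zeros in $[h_1,1)$ (Theorem~\ref{th:near}).
\item If $h_1<h_*$, some element has at least $(1+c)m$ simple zeros in $(h_1,1)$, with $c>0$ independent of $m$ (Theorem~\ref{th:far}).
\end{itemize}
Thus no bound of the form ``dimension plus a constant'' holds. As a consequence, the turning point of \eqref{sys} gives birth to at least $(1+c)m$ limit cycles when only $a_0,\dots,a_{m-1}$ and $\eps$ vary (Theorem~\ref{th:cycles}). An excess of zeros proportional to the dimension was found earlier by Gavrilov and Iliev \cite{GI} in a different setting, for hyperelliptic integrals of growing genus.

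\medskip
The extra zeros come from the complex domain. In Section~\ref{s:volterra} we show that the integrals are the images of polynomials in $z=(-\log h)^{1/n}$ under one Volterra operator. Its kernel comes from Stirling's series. It is singular at $\pm2\pi i$, with a Stokes coefficient that can be computed exactly.

Seen from a point $z_0>0$, the corresponding singularities in the $z$-plane may be farther away than the origin, or closer. In the first case the operator does not affect the count of zeros (Section~\ref{s:near}). In the second case the singularities govern the Taylor coefficients of high order at $z_0$, as in Darboux's method. A combination with a zero of order $m$ at $z_0$ can then stay bounded only by oscillating near $z=0$ (Section~\ref{s:far}). The second case never occurs for $n=1$. Section~\ref{s:cycles} returns to limit cycles.

\section{Definitions, elementary properties}

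\subsection{Chebyshev spaces}

\begin{definition}
A space of real analytic functions of dimension $m+1$ is \textbf{Chebyshev} on an interval if each nonzero element has at most $m$ zeros there, counted with multiplicity.
\end{definition}

We orient $\gamma_h$ so that the integrals are positive, and put $T=-\log h$. The two families are treated together. Fix $\iota\in\{0,1\}$ and set
\[
F_j(T)=\bar I_j(e^{-T})\quad\text{if }\iota=0,\qquad
F_j(T)=e^{T}I_j(e^{-T})\quad\text{if }\iota=1 .
\]
Let $E_m$ be the real span of $F_0,\dots,F_m$. Unless stated otherwise, $n\ge2$.

\subsection{Three classical inequalities}

\textbf{Two-constants theorem} \cite{Ra}. Let $\Psi$ be holomorphic in a domain and continuous up to the boundary. Suppose that $|\Psi|\le B$ everywhere and $|\Psi|\le A\le B$ on a part of the boundary whose harmonic measure at $z$ is $\omega$. Then $|\Psi(z)|\le A^\omega B^{1-\omega}$. For an annulus this is Hadamard's three-circles theorem.

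\smallskip\noindent
\textbf{Remez's inequality} \cite{BE}. Let $q$ be a polynomial of degree at most $d$, let $J$ be an interval, and let $0<\theta\le1/2$. If $|q|\le A$ on $J$ outside a set of measure at most $\theta|J|$, then $|q|\le Ae^{3d\sqrt\theta}$ on $J$.

\smallskip\noindent
\textbf{P\'olya's inequality} \cite{Ra}. If $\Pi$ is a monic polynomial of degree $d\ge1$, the set $\{T\in\R:|\Pi(T)|\le\eta^d\}$ has measure at most $4\eta$.

\section{Reduction to a Volterra equation}\label{s:volterra}

\subsection{Laplace transform of the integrals}

Put $Y=1+2ny$ and $Z=e^{Y-1-T}$. On $\gamma_h$ we have $2nx^{2n}=Y-Z$ and $e^Te^{-2ny}=1/Z$. With $\alpha=(2j+1)/2n$, the function $F_j$ is therefore a positive constant times
\[
\int_{\{Y\,:\,Z<Y\}}Z^{-\iota}(Y-Z)^{\alpha+\iota}\,dY .
\]
To compute the Laplace transform of this integral for $s>1$, we replace $T$ by $Z$ at fixed $Y$. The result is
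\[
e^s\int_0^\infty e^{-sY}\int_0^YZ^{s-\iota-1}(Y-Z)^{\alpha+\iota}\,dZ\,dY
=\Gamma(\alpha+\iota+1)\,\Gamma(s-\iota)\,e^ss^{-s-\alpha-1}.
\]
Binet's formula \cite[\S12.31]{WW} states that $\Gamma(s)=\sqrt{2\pi}\,s^{s-1/2}e^{-s}e^{\mu(s)}$, where
\[
\mu(s)=\int_0^\infty e^{-st}b(t)\,dt,\qquad
b(t)=\frac1t\Bigl(\frac1{e^t-1}-\frac1t+\frac12\Bigr)=\sum_{k\ge1}\frac{2}{t^2+4\pi^2k^2}.
\]
So the Laplace transform of $F_j$ is a positive constant times
\begin{equation}\label{lap}
s^{-\alpha-\iota-3/2}\,\frac{e^{\mu(s)}}{1-\iota/s}.
\end{equation}
The last factor does not depend on $j$.

\subsection{The kernel}

Let $\Sigma=\{it:t\in\R,\ |t|\ge2\pi\}$. The set $\C\setminus\Sigma$ is star-shaped, and convolutions in it are taken along the segment $[0,t]$. Define
\[
N_0=\sum_{k\ge1}\frac{(-1)^k}{k!}\,b^{*k},\qquad
N=N_0-\iota\,(1+1*N_0),\qquad M=\sum_{k\ge1}(-N)^{*k}.
\]
If $|f|\le B$ on $[0,t]$, then $|f^{*k}(t)|\le B^k|t|^{k-1}/(k-1)!$. Hence $N$ and $M$ are holomorphic in $\C\setminus\Sigma$ and real on $\R$.

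For each $\eta>0$, the function $b$ is bounded on $\{|\Re t|\ge\eta|t|\}$. On that set we therefore have
\begin{equation}\label{growth}
|N(t)|\le C_\eta e^{C_\eta|t|}.
\end{equation}
If $L(s)$ is the Laplace transform of $b$ along a ray in this set, then for large $s$ the transform of $N$ along the same ray is $(1-\iota/s)e^{-L(s)}-1$.

Comparison with \eqref{lap} shows that $F_j+N*F_j$ is a positive constant times $T^{\alpha+\iota+1/2}$. Put
\[
z=T^{1/n},\qquad \nu=\frac{n+1}2+n\iota .
\]
Then $T^{\alpha+\iota+1/2}=z^{\nu+j}$, and we have proved the following.

\begin{lemma}\label{l:volterra}
The space $E_m$ has dimension $m+1$. It consists of the solutions of
\begin{equation}\label{volt}
F(T)+\int_0^TN(T-T')F(T')\,dT'=z^\nu p(z),
\end{equation}
where $p$ ranges over the real polynomials of degree at most $m$.
\end{lemma}

We write $F(T)=z^\nu G(z)$. Since $M$ is the resolvent kernel of $N$, the substitution $T'=(vz)^n$ gives
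\begin{align}
G(z)&=p(z)+nz^n\int_0^1M\bigl(z^n(1-v^n)\bigr)\,p(vz)\,v^{\nu+n-1}\,dv,\label{Gp}\\
p(z)&=G(z)+nz^n\int_0^1N\bigl(z^n(1-v^n)\bigr)\,G(vz)\,v^{\nu+n-1}\,dv.\label{pG}
\end{align}
In particular $G$ is holomorphic outside $\Sigma_n=\{z:z^n\in\Sigma\}$, and both formulas hold there.

\subsection{Stokes coefficient of the kernel}

The next lemma is the classical Stokes phenomenon for Stirling's series (see \cite{Be}), in the form that we need.

\begin{lemma}\label{l:stokes}
Take two rays from the origin, one on each side of the positive imaginary axis and within an angle $\pi/12$ of it. Let $\mathcal C$ be a path in $\C\setminus\Sigma$ which comes from infinity along the left ray and leaves along the right one. For $|\arg s+\pi/2|\le\pi/3$ and $|s|$ large,
\[
\int_{\mathcal C}N(t)e^{-s(t-2\pi i)}\,dt=\sigma(s),
\]
where $\sigma$ does not depend on $\mathcal C$, and $\sigma(s)\to-1$ uniformly as $|s|\to\infty$.
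\end{lemma}

\begin{proof}
Let $L_+$ and $L_-$ be the Laplace transforms of $b$ along the right and left rays. The residue of $b$ at $2\pi ik$ is $1/(2\pi ik)$, so
\[
L_+-L_-=\sum_{k\ge1}\frac{e^{-2\pi iks}}k=-\log\bigl(1-e^{-2\pi is}\bigr).
\]
The integral in the statement equals $e^{2\pi is}(1-\iota/s)(e^{-L_+}-e^{-L_-})$, which is
\[
\sigma(s)=-\frac{(1-\iota/s)\,e^{-L_+(s)}}{1-e^{-2\pi is}} .
\]
Both $L_+(s)$ and $e^{-2\pi is}$ tend to $0$ in the sector.
\end{proof}

\subsection{The critical disc}

Put
\[
R=(2\pi)^{1/n},\qquad \zeta=Re^{i\pi/2n},\qquad z_*=\frac{R}{2\cos\frac\pi{2n}} .
\]
Then $h_*=\exp(-z_*^n)$, $R\ge\sqrt2\,z_*$ and $\zeta-z_*=z_*e^{i\pi/n}$.

Every point of $\Sigma_n$ has modulus at least $R$ and argument at least $\pi/2n$ in absolute value. For $0<z_0<2z_*$, the points of $\Sigma_n$ nearest to $z_0$ are therefore $\zeta$ and $\bar\zeta$, and no others. Their distance $\rho=|\zeta-z_0|$ satisfies
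\begin{equation}\label{rho}
\rho^2-z_0^2=R^2\Bigl(1-\frac{z_0}{z_*}\Bigr).
\end{equation}
So the singularities are closer to $z_0$ than the origin is exactly when $z_0>z_*$.

\section{Number of zeros near the centre}\label{s:near}

\begin{theorem}\label{th:near}
Let $h_*<h_1<1$. For all sufficiently large $m$, the span of $\bar I_0,\dots,\bar I_m$ and the span of $I_0,\dots,I_m$ are Chebyshev on $[h_1,1)$.
\end{theorem}

\begin{proof}
Let $z_1=(-\log h_1)^{1/n}<z_*$. By \eqref{rho} there is $\eta>0$ such that the closed disc $D$ with centre $z_1$ and radius $z_1+\eta$ does not meet $\Sigma_n$. The origin is interior to $D$.

Suppose that the function $G$ of some $F\in E_m$ has zeros $w_0,\dots,w_m$ in $(0,z_1]$, counted with multiplicity. Put $\Pi(z)=\prod_i(z-w_i)$ and $g=G/\Pi$. Then $g$ is holomorphic on $D$.

For $\xi\in\partial D$ we have $|\xi-w_i|\ge w_i+\eta$. Put $\kappa=\eta/(z_1+\eta)$. For $0\le v\le1$,
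\[
|v\xi-w_i|\le v|\xi-w_i|+(1-v)w_i\le|\xi-w_i|\,\bigl(1-\kappa(1-v)\bigr).
\]
Dividing \eqref{pG} by $\Pi$, we obtain on $\partial D$
\[
\frac{p}{\Pi}=g+e,\qquad |e(\xi)|\le C\int_0^1e^{-\kappa m(1-v)}|g(v\xi)|\,dv,
\]
with $C$ independent of $m$ and of the $w_i$.

Let $\|\cdot\|$ be the norm of $L^2(\partial D)$. The map $\xi\mapsto v\xi$ sends $D$ into itself and fixes $0$, and harmonic measure at $0$ is comparable to arc length. Littlewood's subordination principle thus gives $\|g(v\,\cdot)\|\le C\|g\|$, uniformly in $v$. Hence $\|e\|\le C\|g\|/m$.

The function $p/\Pi$ is holomorphic outside $D$ and vanishes at infinity, so it is orthogonal to $g$. It follows that $\|g\|^2=-\langle e,g\rangle\le C\|g\|^2/m$. For large $m$ this forces $g=0$.
\end{proof}

For $n=1$ the distance from $z_1$ to $\Sigma$ always exceeds $z_1$, and this proof applies to every $h_1>0$. This agrees with \cite{LL}.

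\section{Existence of extra zeros}\label{s:far}

The aim of this section is the following theorem.

\begin{theorem}\label{th:far}
Let $n\ge2$ and $0<h_1<h_*$. There is $c_0>0$ such that, for all sufficiently large $m$, the span of $\bar I_0,\dots,\bar I_m$ and the span of $I_0,\dots,I_m$ each contain a function with at least $(1+c_0)m$ simple zeros in $(h_1,1)$.
\end{theorem}

Two remarks on the statement:
\begin{enumerate}
\item Adding the integral of index $-n$ raises the dimension by one and removes no function. The complete families are therefore not Chebyshev on $(0,1)$ either.
\item We will place $m$ zeros near one level slightly below $h_*$. The remaining $c_0m$ zeros then appear close to $h=1$.
\end{enumerate}

\subsection{Preliminaries}

We take $z_0>z_*$ close to $z_*$ and put
\[
\delta=z_0-\rho>0,\qquad \ell=\log(1/\delta),\qquad T_0=z_0^n,\qquad \tau=(4\delta)^n,\qquad u=z-z_0 .
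\]
By \eqref{rho}, $\delta\to0$ as $z_0\to z_*$. We will impose finitely many smallness conditions on $\delta$, depending only on $n$ and $h_1$. They include $e^{-T_0}>h_1$, $z_0\le R$ and $4\delta\le\min(1,R/4)$. In particular $\tau\le16\delta^2$. Once $\delta$ is fixed, $m$ tends to infinity.

The letters $c,C$ denote positive constants depending only on $n$. The letter $K$ denotes a constant which may also depend on $\delta$. We write $A\lesssim B$ when $A\le Km^KB$ for large $m$.

Let $G_j=z^{-\nu}F_j$. These analytic functions are linearly independent, so each Wronskian $W(G_0,\dots,G_m)$ has isolated zeros. We choose $z_0$ outside all of these zeros, which form a countable set. For each $m$ there is then $F\in E_m$ with
\begin{equation}\label{norm}
G(z)=g_0u^m+O(u^{m+1}),\qquad g_0\ne0,\qquad \max_{[0,T_0]}|F|=1 .
\end{equation}
We write $f(z)=F(z^n)$. We are going to prove that $F$ changes sign at least $c_0m$ times in $(0,\tau)$.

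\subsection{The equation satisfied by $F$}

For $T'=z'^{\,n}\in[0,T_0]$, put
\[
k_{z'}(\xi)=\xi^{-\nu}N(\xi^n-T'),
\]
with the principal value of $\xi^{-\nu}$. For a function $k$, let $\mathcal Rk$ be $k$ minus its Taylor polynomial of degree $m$ at $z_0$. Finally, put
\[
LF(T)=F(T)-\int_T^{T_0}N(T-T')F(T')\,dT' .
\]
Equation \eqref{volt} reads
\[
p(z)=z^{-\nu}LF(T)+\int_0^{T_0}k_{z'}(z)F(T')\,dT' .
\]
By \eqref{norm}, $z^{-\nu}LF=g_0u^m+O(u^{m+1})$. Since $\mathcal Rp=0$, applying $\mathcal R$ eliminates the polynomial. For $0<z\le z_0$ we obtain
\begin{equation}\label{main}
LF(T)=z^\nu\Bigl(g_0u^m-\int_0^{T_0}\mathcal Rk_{z'}(z)\,F(T')\,dT'\Bigr).
\end{equation}

To estimate the remainders, put $\kappa=1/(nR^{n-1})$ and
\[
r(z')=\rho-\delta^2-\kappa z'^{\,n}.
\]
Since $z_0\le R$, we have $\kappa z'^{\,n}\le z'/2$ on $[0,z_0]$. In particular $r(z')\ge z_0/3$.

\begin{lemma}\label{l:rem}
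Uniformly for $0<z\le z_0$ and $0\le z'\le z_0$,
\[
z^\nu|\mathcal Rk_{z'}(z)|\lesssim\bigl(|u|/r(z')\bigr)^m .
\]
\end{lemma}

\begin{proof}
Suppose that $\xi^n=t+T'$ with $t\in\Sigma$. The segment from $t$ to $t+T'$ stays outside the open disc of radius $2\pi$, so along it any branch of the $n$-th root has derivative at most $\kappa$ in modulus. Thus $\xi$ is within $\kappa T'$ of $\Sigma_n$, and $|\xi-z_0|\ge\rho-\kappa T'$.

Hence $k_{z'}$ is holomorphic on the closed disc $|\xi-z_0|\le r(z')$. By compactness it is bounded there by $K$, uniformly in $z'$.

If $|u|\le r(z')$, the estimate follows from Cauchy's inequalities and Schwarz's lemma. If $|u|>r(z')$, the Taylor polynomial is at most $(m+1)K(|u|/r(z'))^m$, and $z^\nu|k_{z'}(z)|=|N(T-T')|\le C$.
\end{proof}

\subsection{Localisation of $F$ near the origin}

\begin{lemma}\label{l:loc}
We have $|g_0|\rho^m\lesssim e^{C\delta^2m}$, and
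\[
|f(z')|\,\bigl(\rho/r(z')\bigr)^m\lesssim e^{-c\delta m}\qquad\text{for }4\delta\le z'\le z_0 .
\]
In particular, for large $m$ the maximum in \eqref{norm} is attained in $[0,\tau]$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$ be the maximum of $|f(z')|(\rho/r(z'))^m$ on $[0,z_0]$. By Lemma~\ref{l:rem}, the integral in \eqref{main}, multiplied by $z^\nu$, is $\lesssim\Lambda(|u|/\rho)^m$.

Evaluate \eqref{main} at $z=\delta$, where $|u|=\rho$. Since $|LF|\le C$, we get $|g_0|\rho^m\lesssim\Lambda$. It follows that $|LF|\lesssim\Lambda(|u|/\rho)^m$ on $[0,T_0]$.

This bound decreases as $z$ increases to $z_0$. Gronwall's lemma, applied backwards from $T_0$, therefore gives
\[
|f(z)|\lesssim\Lambda\,(|u|/\rho)^m .
\]
For $z'\ge4\delta$ we have $r(z')-(z_0-z')\ge z'/2-\delta-\delta^2\ge\delta/2$. Hence
\[
|f(z')|\,(\rho/r(z'))^m\lesssim\Lambda\Bigl(\frac{z_0-z'}{r(z')}\Bigr)^m\le\Lambda e^{-c\delta m}.
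\]
For large $m$, the maximum $\Lambda$ is thus attained in $[0,4\delta]$. On that interval $r(z')\ge\rho-C\delta^2$, because $n\ge2$. So $\Lambda\le e^{C\delta^2m}$, and both estimates follow when $\delta$ is small.
\end{proof}

\subsection{Estimate of the singular part}

Only $T'\le\tau$ now matters in \eqref{main}. Put
\[
\Theta(T)=\int_0^\tau N(T-T')F(T')\,dT',\qquad k(\xi)=\xi^{-\nu}\Theta(\xi^n).
\]
We will write $\mathcal Rk$ as a Cauchy integral, and we first describe the contour.

Near $\zeta$ we use the coordinate $t=\xi^n-2\pi i$. Then
\begin{equation}\label{a}
\log\frac{\xi-z_0}{\zeta-z_0}=at+O(t^2),\qquad a=\frac{\zeta}{2\pi in\,(\zeta-z_0)} .
\end{equation}
For $z_0=z_*$ we have $\arg a=-\frac\pi2-\frac\pi{2n}$. So for small $\delta$,
\begin{equation}\label{arga}
c\le|a|\le C,\qquad |\arg a+\pi/2|\le0.3\,\pi,\qquad \Re(ia)\ge c .
\end{equation}

Let $w=16\delta^2\geq\tau$, and let $\mathcal W=\{T:|\Re T|\le2w,\ |\Im T|\ge2\pi-w\}$. If $T$ is not interior to $\mathcal W$ and $0\le T'\le\tau$, then $T-T'\notin\Sigma$.

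Let $D$ be the disc $|\xi-z_0|<z_0-\delta/8$, and let $\Delta=\{\xi\in D:\xi^n\notin\mathcal W\}$. The function $k$ is holomorphic on $\overline\Delta$ and bounded there by $K$.

The only points of $\Sigma_n$ nearest to $z_0$ are $\zeta$ and $\bar\zeta$. So for small $\delta$, the set $\Delta$ is $D$ with two conjugate notches removed, one near each of these points. By \eqref{a} and \eqref{arga}, near $\zeta$ the distance $|\xi-z_0|$ increases with $\Im t$ at a rate between $c$ and $C$.

Hence $\partial\Delta$ consists of two arcs of $\partial D$, an arc $\Gamma_+$, and its conjugate $\Gamma_-$. In the coordinate $t$, the arc $\Gamma_+$ is the bottom of the half-strip $\{|\Re t|\le2w,\ \Im t\ge-w\}$ together with its two sides, up to heights between $c\delta$ and $C\delta$. For some $C_1$ depending only on $n$,
\begin{equation}\label{notch}
\begin{gathered}
|\xi-\zeta|\le C_1\delta\quad\text{and}\quad|\xi-z_0|\ge\rho-C\delta^2\quad\text{on }\Gamma_+,\\
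\Re(at)\ge c\delta\quad\text{at both ends of }\Gamma_+ .
\end{gathered}
\end{equation}
The last inequality holds because $|\xi-z_0|=\rho+7\delta/8$ at the ends.

Orient $\Gamma_\pm$ as parts of $\partial\Delta$, and define
\[
S_\pm(z)=\frac1{2\pi i}\int_{\Gamma_\pm}\frac{k(\xi)\,d\xi}{(\xi-z_0)^{m+1}(\xi-z)},\qquad
\Psi(z)=\rho^m\bigl(g_0-uS_+(z)-uS_-(z)\bigr).
\]
The function $\Psi$ is holomorphic on the Riemann sphere outside $\Gamma_+\cup\Gamma_-$.

\begin{lemma}\label{l:psi}
On the circle $\mathcal K=\{|z-\zeta|=4C_1\delta\}$ we have $|\Psi|\lesssim e^{-c\delta m/\ell}$.
\end{lemma}

\begin{proof}
Let $B_+$ and $B_-$ be the discs of radius $2C_1\delta$ about $\zeta$ and $\bar\zeta$. By \eqref{notch} and Lemma~\ref{l:loc},
\begin{equation}\label{psi1}
|\Psi|\lesssim e^{C\delta^2m}\qquad\text{outside }B_+\cup B_- .
\end{equation}

Next we estimate $\Psi$ on the segment $J_0=[\delta/4,\delta/2]\subset\Delta$. For $z\in J_0$,
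\[
\mathcal Rk(z)=\frac{u^{m+1}}{2\pi i}\oint_{\partial\Delta}\frac{k(\xi)\,d\xi}{(\xi-z_0)^{m+1}(\xi-z)} .
\]
The arcs of $\partial D$ contribute at most $K$, because $|u|<z_0-\delta/8$.

The left side of \eqref{main} is bounded. By Lemmas~\ref{l:rem} and~\ref{l:loc}, the part $T'\ge\tau$ of the integral in \eqref{main} is $\lesssim e^{-c\delta m}(|u|/\rho)^m$. So \eqref{main} gives
\[
(|u|/\rho)^m\,|\Psi(z)|\lesssim1+e^{-c\delta m}(|u|/\rho)^m .
\]
Since $|u|\ge\rho+\delta/2$ on $J_0$, we conclude that
\begin{equation}\label{psi2}
|\Psi|\lesssim e^{-c\delta m}\qquad\text{on }J_0 .
\end{equation}

Let $\Omega$ be the sphere minus $J_0$ and the closed discs $\overline{B_\pm}$. Let $\omega$ be the harmonic measure of $J_0$ in $\Omega$. We claim that $\omega\ge c/\ell$ on $\mathcal K$.

Let $g$ be the Green function of the complement of $J_0$ with pole at infinity. For $|z|\ge c$ it equals $\log|z|-\log(\delta/16)+O(\delta)$. The function
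\[
V(z)=\tfrac12\log|(z-\zeta)(z-\bar\zeta)|-g(z)
\]
is harmonic in $\Omega$, including at infinity, and $|V|\le C$ on $J_0$. There is a constant $V_0$ with $|V_0|\le C\ell$ such that
\[
V=V_0+O(\delta)\ \text{ on }\partial B_\pm,\qquad V=V_0+\tfrac12\log2+O(\delta)\ \text{ on }\mathcal K .
\]
The maximum principle gives $V\le V_0+C\delta+C\ell\,\omega$ in $\Omega$, which proves the claim.

By \eqref{psi1}, \eqref{psi2} and the two-constants theorem, $|\Psi|\lesssim\exp(-c\delta m/\ell+C\delta^2m)$ on $\mathcal K$. For small $\delta$ the first term in the exponent dominates.
\end{proof}

\subsection{Estimate of the moments of $F$}

The singular part is therefore exponentially small. Since the Stokes coefficient is not zero, this smallness must come from cancellation in $F$ itself.

\begin{lemma}\label{l:mom}
For small $\delta$ there is $\beta\in(0,1)$, independent of $m$, such that
\[
\Bigl|\int_0^\tau F(T)\,T^j\,dT\Bigr|\lesssim e^{-\beta m}\qquad\text{uniformly for }0\le j\le m .
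\]
\end{lemma}

\begin{proof}
Put $\widehat F(s)=\int_0^\tau F(T)e^{-sT}\,dT$. We first estimate $\widehat F$ on the disc $|s-ma|\le m/\ell^2$. By \eqref{arga}, this disc lies in the sector of Lemma~\ref{l:stokes} when $\delta$ is small.

Consider the test function
\[
\varphi(\xi)=\rho^{-m}(\xi-z_0)^{m+1}\,n\xi^{\nu+n-1}\,e^{-s(\xi^n-2\pi i)} .
\]
It is holomorphic on the closed disc bounded by $\mathcal K$. By \eqref{a}, on $\mathcal K$ it satisfies
\[
|\varphi|\lesssim\exp(C\delta m/\ell^2+C\delta^2m).
\]
The functions $g_0/u$ and $S_-$ are holomorphic inside $\mathcal K$, and $\Gamma_+$ lies inside $\mathcal K$. Cauchy's formula gives
\[
\oint_{\mathcal K}\Psi(z)\varphi(z)\frac{dz}{u}
=\rho^m\int_{\Gamma_+}\frac{k(\xi)\varphi(\xi)}{(\xi-z_0)^{m+1}}\,d\xi
=\int_{\Gamma}\Theta(2\pi i+t)\,e^{-st}\,dt,
\]
where $\Gamma$ is the image of $\Gamma_+$ in the $t$-plane. By Lemma~\ref{l:psi}, this quantity is $\lesssim e^{-c\delta m/\ell}$ for small $\delta$.

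By the definition of $\Theta$, the same quantity equals
\begin{equation}\label{fub}
\int_0^\tau F(T')e^{-sT'}\Bigl(\int_{\Gamma-T'}N(2\pi i+t)\,e^{-st}\,dt\Bigr)dT' .
\end{equation}
The path $2\pi i+\Gamma-T'$ turns around the tip $2\pi i$ of $\Sigma$. Its ends lie on opposite sides of $\Sigma$, at distance at least $w$ from it. By \eqref{notch}, $\Re(st)\ge c\delta m$ at both ends.

Extend this path to infinity along the rays from the origin through its ends. On the added half-lines, $\Re(st)$ increases at a rate at least $cm$ and \eqref{growth} holds. So they contribute at most $Ke^{-c\delta m}$.

By Lemma~\ref{l:stokes}, the inner integral in \eqref{fub} is therefore $\pm\sigma(s)$, up to an error at most $Ke^{-c\delta m}$. The sign is fixed by the orientation of $\Gamma$. For large $m$ we have $|\sigma(s)|\ge1/2$, and $|e^{-sT'}|\le e^{C\delta^2m}$. We conclude that
\[
|\widehat F(s)|\lesssim e^{-c\delta m/\ell}\qquad\text{for }|s-ma|\le m/\ell^2 .
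\]

Now $\widehat F$ is entire and $|\widehat F(s)|\le e^{\tau|s|}$. Apply the three-circles theorem with centre $ma$ and radii
\[
m/\ell^2,\qquad (|a|+1)m,\qquad 2(|a|+1)m .
\]
On the outer circle $|\widehat F|\le e^{C\delta^2m}$. The exponent carried by the inner circle is at least $c/\log\ell$, hence at least $c/\ell$. Therefore
\[
|\widehat F(s)|\lesssim\exp(-c\delta m/\ell^2+C\delta^2m)\qquad\text{for }|s|\le m .
\]
For small $\delta$ the right side is at most $e^{-\beta m}$, with $0<\beta<1$. Cauchy's inequalities then give $|\widehat F^{(j)}(0)|\lesssim j!\,m^{-j}e^{-\beta m}$, and $j!\le m^j$ for $j\le m$.
\end{proof}

\subsection{Counting the zeros}

From now on $\delta$ is fixed. We first check that $F$ is not too small on a set of fixed measure.

By \eqref{volt} and \eqref{norm}, $|p|\le K$ on $[z_0/2,z_0]$. As $p$ has degree at most $m$, it follows that $|p|\le e^{Km}$ for $|z|\le R/2$. By \eqref{Gp}, the same kind of bound holds for $G$.

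The interval $J=[0,4\delta]$ lies in $|z|\le R/4$. So there is a constant $K'$ such that the Taylor polynomial $q$ of $G$ at $0$, of degree at most $K'm$, satisfies $|G-q|\le e^{-m}$ on $J$. By Lemma~\ref{l:loc}, $\max_J|G|\ge1$, so $\max_J|q|\ge1/2$.

Choose $\theta\in(0,1/2]$ with $3K'\sqrt\theta\le\beta/2$. By Remez's inequality, $|q|>\frac14e^{-\beta m/2}$ on a subset of $J$ of measure greater than $\theta|J|$. Discard the part of this subset where $z\le\theta|J|/2$, and return to the variable $T$. We obtain a constant $\eta\in(0,1)$, independent of $m$, and a set $A\subset[0,\tau]$ such that
\[
|A|\ge\eta,\qquad |F|\ge\eta\,e^{-\beta m/2}\ \text{ on }A .
\]

Let $d$ be the number of sign changes of $F$ in $(0,\tau)$, and suppose that $d\le m$. Let $\Pi$ be the monic polynomial of degree $d$ which vanishes at these points. The product $F\Pi$ has constant sign on $(0,\tau)$, and the absolute values of the coefficients of $\Pi$ add up to at most $2^d$. Lemma~\ref{l:mom} gives
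\[
\int_0^\tau|F\Pi|\,dT\lesssim2^de^{-\beta m}.
\]
By P\'olya's inequality, $|\Pi|\ge(\eta/8)^d$ on a subset of $A$ of measure at least $\eta/2$. Hence
\[
\int_0^\tau|F\Pi|\,dT\ge\frac{\eta^2}2\Bigl(\frac\eta8\Bigr)^de^{-\beta m/2}.
\]
Together these give $e^{\beta m/2}\lesssim(16/\eta)^d$. For large $m$ we therefore have
\[
d\ge c_0m,\qquad c_0=\frac{\beta}{4\log(16/\eta)} .
\]
Since $c_0<1$, this also holds if $d>m$.

It remains to split the zero of order $m$ at $z_0$. The Wronskian does not vanish at $z_0$, so an element of $E_m$ is determined by an arbitrary $m$-jet there. For small $\lambda>0$, let $G^\lambda$ correspond to the element whose $m$-jet is that of $g_0\prod_{i=1}^m(u+i\lambda)$. As $\lambda\to0$, we have $G^\lambda\to G$ and
\[
\lambda^{-m}G^\lambda(z_0+\lambda v)\longrightarrow g_0\prod_{i=1}^m(v+i),
\]
locally uniformly in $v$.

For small $\lambda$, the corresponding $F^\lambda\in E_m$ thus has $m$ sign changes just below $T_0$ and keeps $d$ sign changes in $(0,\tau)$. Finally, subtract $\lambda'F_0$, where $\lambda'$ is a small regular value of $F^\lambda/F_0$. The result has at least $m+d\ge(1+c_0)m$ simple zeros in $(0,T_0)$. Since $e^{-T_0}>h_1$, Theorem~\ref{th:far} is proved. \qed

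\section{Consequence for the limit cycles}\label{s:cycles}

Choose $h_1<h_*$, and take a combination $\sum_{j=0}^mc_jI_j$ with at least $(1+c_0)m$ simple zeros. Simple zeros persist under a small change of the coefficients, so we may assume that $c_m\ne0$, and then that $c_m=1$. For $r>0$, set in \eqref{sys}
\[
\eps=r^{2n},\qquad a_j=c_j\,r^{2(m-j)} .
\]
Substitute $x\to rx$ and $y\to r^{2n}y$, and divide the vector field by $r^{2n-1}$. The system becomes
\[
\dot x=y-x^{2n}-r^{2m+1}\sum_{j=0}^mc_jx^{2n+2j+1},\qquad \dot y=-x^{2n-1}.
\]
Along its orbits,
\[
dH=-4n^2r^{2m+1}e^{-2ny}\sum_{j=0}^mc_jx^{2n+2j+1}\,dy .
\]
After one turn near $\gamma_h$, the value of $H$ therefore changes by
\[
\pm4n^2r^{2m+1}\sum_{j=0}^mc_jI_j(h)+O(r^{4m+2}).
\]
This expansion is uniform, together with its derivative in $h$, on compact subintervals of $(0,1)$. By the implicit function theorem, each simple zero gives a hyperbolic limit cycle for small $r$. In the original coordinates these cycles have diameter $O(r)$. We have proved the following.

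\begin{theorem}\label{th:cycles}
Let $n\ge2$. There is $c_0>0$ such that the following holds for all sufficiently large $m$. In system \eqref{sys} with $a_m=1$, there is a curve of parameters $(\eps,a_0,\dots,a_{m-1})$ tending to $0$ along which at least $(1+c_0)m$ hyperbolic limit cycles shrink to the turning point.
\end{theorem}

For $n=1$ the same family has at most $m+1$ such cycles \cite{DR,LL}. In Theorem~\ref{th:cycles}, the contact order $2n$ of the critical curve and the equation for $y$ stay the same along the curve of parameters, apart from the factor $\eps$. The extra cycles are thus not obtained by splitting the turning point into simpler ones.

The constant $c_0$ given by the proof is small, and we have not tried to optimise it. We also do not determine the first $m$ for which the Chebyshev property fails, or what happens when $h_1=h_*$ exactly.

\end{document}
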